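\documentclass[a4paper,10pt]{amsart}
\title[Topology of moduli spaces of planar webs]{Topology of the Lobb--Zentner moduli spaces of planar webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry}
\usepackage{amsfonts,amssymb,enumerate,tikz,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{introconj}{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Fl}{\mathcal Fl}
\newcommand{\ba}{{\bf a}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Ind}{Ind}
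\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{abstract}
Lobb and Zentner attached to every planar web a space of $SU(N)$ representations, and conjectured that its homology vanishes in odd degrees. We show that the conjecture holds if and only if $N\leq 2$. A single web with $48$ vertices is a counterexample for all $N\geq 3$. Moreover, for $N=3$ the reduced integral homology of every finite simplicial complex occurs, up to a shift, as a direct summand of the homology of such a space. The proofs use a homeomorphism between these spaces and projective varieties of lattices, which extends the one behind the topological models of two-row Springer fibers.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{MOY98} Murakami, Ohtsuki and Yamada wrote the quantum $\mathfrak{sl}_N$ link polynomial as a state sum over colored planar graphs. Motivated by instanton homology, Lobb and Zentner \cite{LZ14} associated with each such graph a space of $SU(N)$ representations of its complement. They proved that its Euler characteristic is the value at $q=1$ of the polynomial of the graph, and conjectured that its homology is concentrated in even degrees. For $N=3$ the space had been introduced by Khovanov \cite[\S6]{Kho04}. Grant \cite{Gra13} extended the formula for the Euler characteristic to arbitrary colors, and Wang \cite{Wan23} related spaces of this kind to the $\mathfrak{sl}_N$ homology of two-strand torus links. In this article we decide the conjecture for every $N$.

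A {\it web} $\Gamma$ is an oriented trivalent graph in the plane whose edges have color $1$ or $2$, such that at every vertex two edges of color $1$ merge into, or split off from, an edge of color $2$. Multiple edges and circles without vertices are allowed. A {\it decoration} assigns a $k$-dimensional subspace of $\C^N$ to every edge of color $k$, in such a way that each vertex sees two orthogonal lines and the plane which they span. The {\it moduli space} $\M_N(\Gamma)$ is the compact space of all decorations.

\begin{introconj}[{Lobb--Zentner \cite[\S1.2]{LZ14}}]
For every web $\Gamma$ and every odd $i$ one has $H_i(\M_N(\Gamma))=0$.
\end{introconj}

The conjecture is known for webs which reduce to circles by removing digons, since each removal corresponds to a bundle of projective spaces \cite{Kho04,LZ14}. It is also known for the cube and $N=3$, although there the Poincar\'e polynomial already differs from the polynomial of the graph \cite[\S1.2]{LZ14}. We know of no earlier counterexample.

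Let $\Gamma_8$ be the edge graph of the truncated octagonal bipyramid. It has $48$ vertices, and its faces are $8$ squares, $16$ hexagons and $2$ octagons. Its colors and orientations are specified in Example~\ref{ex:prism}.

\begin{introthm}\label{thm:A}
For every $N\geq 3$ the space $\M_N(\Gamma_8)$ has nonzero rational homology in some odd degree. On the other hand, the conjecture is true for $N\leq 2$, and it is true for all $N$ in the degrees $i=1$ and $i=3$.
\end{introthm}

In particular, the total Betti number of $\M_N(\Gamma_8)$ exceeds the $\mathfrak{sl}_N$ evaluation of $\Gamma_8$ at $q=1$. Hence the homology of the moduli space is not the state space of the web, even after forgetting gradings. Our second result shows that no restriction on the homology groups survives.

\begin{introthm}\label{thm:B}
For every finite simplicial complex $K$ there exist a web $\Gamma$ and an integer $d$ such that $\widetilde H_i(K;\Z)$ is a direct summand of $H_{i+d}(\M_3(\Gamma);\Z)$ for all $i$. In particular, every finitely generated abelian group is a direct summand of an odd-degree homology group of some $\M_3(\Gamma)$.
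\end{introthm}

The method comes from the topology of Springer fibers. Cautis and Kamnitzer \cite[\S2]{CK08} used a hermitian structure to identify a variety of chains of lattices with a product of spheres. Wilbert \cite{Wil18}, following the type $A$ work of Wehrli and Russell \cite{Weh09,Rus11}, embedded the two-row Springer fibers of types $C$ and $D$ into this variety. He showed that the algebraic conditions defining their components turn into elementary relations between points on spheres. We use this dictionary in the opposite direction and in arbitrary rank. The orthogonality relations defining $\M_N(\Gamma)$ are not complex algebraic, but they turn into inclusions of lattices. The resulting projective variety is the one which Fontaine, Kamnitzer and Kuperberg \cite{FKK13} attached to a web. It carries an action of loop rotation, which cannot be seen in the definition of $\M_N(\Gamma)$, and it contains varieties of configurations of points and lines in $\PP^2$. These are the source of the odd homology.

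\subsection*{Overview of the article}
In Section~\ref{sec:lattices} we construct the homeomorphism with a variety of lattices and deduce the positive part of Theorem~\ref{thm:A}.

Section~\ref{sec:chains} studies chains of flags in $\PP^2$ in which consecutive flags share their point or their line. The main step is Proposition~\ref{prop:shift}. It shortens a chain while moving its endpoint away from its starting point, and so reduces questions about closed chains to a pair of points or a curve. We find odd cohomology for closed chains of length $8$. For closed chains of length $6$ we find a homology class which dies when the chain is cut open.

In Section~\ref{sec:incidence} we place one copy of this class at every vertex of a planar graph. This produces a configuration variety whose homology contains that of the independence complex of the graph. The configuration itself is not planar, and Proposition~\ref{prop:crossings} explains how a web can simulate its crossings. Both theorems are proved in Section~\ref{sec:proofs}.

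Homology and cohomology have integer coefficients unless stated otherwise. A graded group is {\it even} if it vanishes in odd degrees.

\section{Webs and lattices}\label{sec:lattices}

\subsection{A projective model of the moduli space}

Let $e_1,\ldots,e_N$ be the standard basis of $\C^N$. Declare the vectors $z^ie_j$ to be an orthonormal basis of $\C[z^{\pm1}]^N$, and let $C\colon\C[z^{\pm1}]^N\to\C^N$ be evaluation at $z=1$. Put $L_0=\C[z]^N$. A {\it lattice} is a $\C[z]$-submodule $L$ with $z^rL_0\subseteq L\subseteq z^{-r}L_0$ for some $r$.

For a subspace $V\subseteq\C^N$ with orthogonal projection $\pi_V$ we set
\[
g_V=(1-\pi_V)+z^{-1}\pi_V .
\]
Let $\mathcal G$ be the group generated by these matrices. Note that
\begin{equation}\label{eq:product}
g_Vg_{V'}=g_{V\oplus V'}\qquad\text{if }V\perp V'.
\end{equation}
The following lemma is known, see \cite[\S8.3]{PS86} and \cite[Lemma 2.2]{CK08}.

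\begin{lem}\label{lem:unitary}
The map $g\mapsto gL_0$ is a bijection from $\mathcal G$ to the set of lattices. For $L=gL_0$ the map $C$ restricts to a unitary isomorphism $z^{-1}L\cap L^\perp\to\C^N$. The lattices $L'$ with $L\subseteq L'\subseteq z^{-1}L$ are the lattices $gg_VL_0$, and $V=C(L'\cap L^\perp)$.
\end{lem}
\begin{proof}
Every $g\in\mathcal G$ acts unitarily, commutes with $z$ and satisfies $Cg=C$. Hence the last two assertions reduce to the case $g=1$. There they follow from $z^{-1}L_0\cap L_0^\perp=z^{-1}\C^N$ and $g_VL_0=L_0\oplus z^{-1}V$. Every lattice is reached from some $z^rL_0$ by steps of this kind, and $z^{-1}=g_{\C^N}$. This gives surjectivity. If $gL_0=L_0$, then $g$ preserves $z^{-1}\C^N$. So $g$ is constant, and $g=g(1)=1$.
\end{proof}

\begin{defi}
Let $Q_N(\Gamma)$ be the projective variety of all families $(L_f)$ of lattices, indexed by the regions of the complement of $\Gamma$, with the following properties. The unbounded region carries $L_0$. If an edge of color $k$ has the region $f$ on its left and $f'$ on its right, then
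\[
L_f\subseteq L_{f'}\subseteq z^{-1}L_f,\qquad \dim L_{f'}/L_f=k .
\]
\end{defi}

\begin{prop}\label{prop:homeo}
Decorating every edge with $C(L_{f'}\cap L_f^\perp)$ defines a homeomorphism $Q_N(\Gamma)\to\M_N(\Gamma)$.
\end{prop}
\begin{proof}
The three regions at a vertex carry lattices $L\subset L'\subset L''\subseteq z^{-1}L$. The space $L''\cap L^\perp$ is the orthogonal sum of $L'\cap L^\perp$ and $L''\cap L'^\perp$, and $C$ is isometric on it. Thus we obtain a decoration, and it depends continuously on the lattices.

By Lemma~\ref{lem:unitary}, a preimage of a given decoration is a family $g_f\in\mathcal G$, equal to $1$ on the unbounded region, such that $g_{f'}=g_fg_V$ across every edge decorated with $V$. So $g_f$ must be the product of the matrices $g_V^{\pm1}$ along a path from the unbounded region to $f$. By (\ref{eq:product}) this product does not change when the path moves across a vertex. Since the plane is simply connected, there is exactly one preimage. Both spaces are compact Hausdorff, so the claim follows.
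\end{proof}

\begin{prop}\label{prop:low}
If $N\leq2$, then $H_*(\M_N(\Gamma))$ is even. For all $N$ we have $H_1(\M_N(\Gamma))=H_3(\M_N(\Gamma))=0$.
\end{prop}
\begin{proof}
For $N=1$ the space is a point or empty. Let $N=2$. The edges of color $1$ form disjoint cycles, each with an even number of vertices, and consecutive lines on a cycle are orthogonal. Hence $\M_2(\Gamma)$ is a product of spheres.

Let $N\geq3$. Put $\Lambda_j=L_0\oplus z^{-1}\langle e_1,\ldots,e_j\rangle$ for $0\leq j\leq N$, and extend by $\Lambda_{j+N}=z^{-1}\Lambda_j$. The Iwahori group fixing this chain acts on $Q_N(\Gamma)$. Its orbits on lattices are affine spaces, the Schubert cells. The connected component of the affine Grassmannian containing $\Lambda_j$ has one cell of dimension zero, namely $\{\Lambda_j\}$. It has one cell of dimension one, consisting of the other lattices of the same index between $\Lambda_{j-1}$ and $\Lambda_{j+1}$.

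Stratify $Q_N(\Gamma)$ by prescribing the cell of every $L_f$. It suffices to show that $H^\BM_1$ and $H^\BM_3$ vanish for each stratum. If one of the cells has dimension $n\geq2$, then the group action identifies the stratum with a product $\C^n\times F$, and the claim follows. Otherwise all cells have dimension at most one. The condition imposed by an edge of color $k$ then holds automatically, unless both adjacent cells have dimension one and $k\in\{1,N-1\}$. In that case it never holds. So the stratum is empty or an affine space.
\end{proof}

\subsection{Colored triangulations}

\begin{defi}
A {\it colored triangulation} $\Delta$ is a triangulation of the sphere, possibly with multiple edges, with a chosen base triangle. Every vertex has a type in $\{0,1,2\}$, and adjacent vertices have different types.
\end{defi}

The dual graph of $\Delta$ is a web $\Gamma_\Delta$. The edge dual to $uv$ is colored by the difference of the types of $u$ and $v$, and it has the larger type on its right. The unbounded region is the vertex of type $0$ of the base triangle. A point of $Q_N(\Gamma_\Delta)$ assigns lattices to the vertices of $\Delta$ such that
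\[
L_u\subset L_v\subset L_w\subseteq z^{-1}L_u,\qquad \dim L_v/L_u=\dim L_w/L_v=1,
\]
for every triangle $uvw$ of types $0,1,2$.

\begin{ex}\label{ex:prism}
Consider the graph with vertices $p_i$ of type $1$ and $\ell_i$ of type $2$, where $i\in\Z/8$, and edges $p_i\ell_j$ for $j\in\{i-1,i,i+1\}$. It is the octagonal prism, obtained by gluing the two ends of the following ladder.
\[
\begin{tikzpicture}[scale=.9]
\draw[thick] (0,0)--(8,0) (0,.7)--(8,.7);
\foreach \i in {0,...,8}{\draw[thick] (\i,0)--(\i,.7);}
\foreach \i/\j in {0/0,2/2,4/4,6/6,8/0}{\node at (\i,.95) {\footnotesize $p_\j$};\node at (\i,-.25) {\footnotesize $\ell_\j$};}
\foreach \i in {1,3,5,7}{\node at (\i,.95) {\footnotesize $\ell_\i$};\node at (\i,-.25) {\footnotesize $p_\i$};}
\end{tikzpicture}
\]
Put a vertex of type $0$ into each of its ten faces, join it to the corners, and choose any base triangle. We obtain a colored triangulation with $48$ triangles. Its dual web is $\Gamma_8$.
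\end{ex}

Let $\Fl$ be the variety of flags $(p,\ell)$ in $\PP^2$, and let $F_0=(p_0,\ell_0)$ be the standard flag. We identify a subspace $V\subseteq\C^3$ with the lattice $L_0\oplus z^{-1}V$. For $N=3$ the base triangle gives a map $Q_3(\Gamma_\Delta)\to\Fl$, and we denote its fiber over $F_0$ by $W(\Delta)$. If $T\subset PU(3)$ is the diagonal torus, then
\begin{equation}\label{eq:induced}
\M_3(\Gamma_\Delta)\cong PU(3)\times_TW(\Delta).
\end{equation}

\section{Chains of flags}\label{sec:chains}

\subsection{Chains with even cohomology}

For $F\in\Fl$ let $D_1(F)$ be the set of flags with the same line as $F$, and let $D_2(F)$ be the set of flags with the same point. These are two projective lines meeting only in $F$. Put $D_c(F)=D_1(F)\cup D_2(F)$. Two distinct points lie on only one line, so
\begin{equation}\label{eq:or}
(p',\ell')\in D_c(p,\ell)\quad\Longleftrightarrow\quad p\in\ell'\text{ and }p'\in\ell .
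\end{equation}
Let $s_1,s_2$ be the simple reflections of $S_3$, and let $e$ and $w_0$ be its shortest and longest element.

\begin{defi}
For a word $\ba=a_1\cdots a_k$ in the letters $1,2,c$ and for $w\in S_3$ we set
\[
P_\ba=\{(F_1,\ldots,F_k)\in\Fl^k\mid F_i\in D_{a_i}(F_{i-1})\text{ for all }i\},\qquad Z_\ba(w)=\{F_\bullet\in P_\ba\mid F_k=wF_0\}.
\]
\end{defi}

\begin{lem}\label{lem:even}
If $\ba$ contains a letter different from $c$, then $H^*(Z_\ba(w))$ is free and even, and the restriction $H^*(P_\ba)\to H^*(Z_\ba(w))$ is surjective.
\end{lem}
\begin{proof}
We show that $H^*(Z_\ba(w))$ and $H^*(P_\ba,Z_\ba(w))$ are free and even, by induction on the number of letters $c$.

If there is none, then $P_\ba$ is a Bott--Samelson variety. It is smooth and projective, with finitely many torus fixed points. Choose a generic one-parameter subgroup of the diagonal torus for which $wF_0$ is the repelling point of $\Fl$. The attracting cells form an affine paving of $P_\ba$ by \cite{BB73}, and $Z_\ba(w)$ is a closed union of cells. This proves the claim.

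Otherwise some $c$ is adjacent to a letter $s\in\{1,2\}$. Let $t$ be the other element of $\{1,2\}$. We treat the case $\ba=\cdots sc\cdots$; the other order is handled in the same way. Then
\[
P_{\cdots sc\cdots}=P_{\cdots ss\cdots}\cup P_{\cdots st\cdots},\qquad P_{\cdots ss\cdots}\cap P_{\cdots st\cdots}=P_{\cdots s\cdots}.
\]
Forgetting the flag between the two letters $s$ retracts $P_{\cdots ss\cdots}$ onto $P_{\cdots s\cdots}$. All of this is compatible with the endpoint. So the Mayer--Vietoris sequences for the spaces $Z$ and for the pairs $(P,Z)$ break into short exact sequences. Each group in question therefore embeds into a direct sum of two groups which are free and even by induction.
\end{proof}

\subsection{Classes which do not extend}

We abbreviate $P_k=P_{c^k}$ and $Z_k(w)=Z_{c^k}(w)$. For even $j$ we define
\[
E^j_k(w)=\coker\bigl(H^j(P_k)\to H^j(Z_k(w))\bigr).
\]
For $s\in\{1,2\}$ we embed $Z_k(w)$ into $Z_{c^ks}(w)$ by repeating the last flag. The group $H^*(P_{c^ks})$ surjects onto $H^*(P_k)$, because $P_k$ is a retract of $P_{c^ks}$. It also surjects onto $H^*(Z_{c^ks}(w))$, by Lemma~\ref{lem:even}. Hence
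\begin{equation}\label{eq:coker}
E^j_k(w)=\coker\bigl(H^j(Z_{c^ks}(w))\to H^j(Z_k(w))\bigr)\qquad\text{for both }s=1\text{ and }s=2.
\end{equation}

Suppose that $w'=ws_s$ is longer than $w$. Then a root subgroup fixing $F_0$ acts simply transitively on $D_s(wF_0)\setminus\{wF_0\}$, and this set contains $w'F_0$. Therefore
\begin{equation}\label{eq:open}
Z_{c^ks}(w)\setminus Z_k(w)\cong\C\times Z_k(w').
\end{equation}
With $k-1$ in place of $k$, this is an open subset $U$ of $Z_k(w)$. Its complement is $Z_{c^{k-1}t}(w)$, where $\{s,t\}=\{1,2\}$. Extension by zero gives a map
\[
\theta\colon H^{j-2}(Z_{k-1}(w'))\cong H^j_c(U)\longrightarrow H^j(Z_k(w)).
\]

\begin{prop}\label{prop:shift}
Let $j$ be even and $k\geq1$.
\begin{enumerate}[(1)]
\item For all $w$ we have $H^{j+1}(Z_{k+1}(w))\cong E^j_k(w)$.
\item If $w'=ws_s$ is longer than $w$, then $\theta$ induces an isomorphism $E^{j-2}_{k-1}(w')\cong E^j_k(w)$.
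\end{enumerate}
\end{prop}
\begin{proof}
The variety $Z_{k+1}(w)$ is the union of $Z_{c^k1}(w)$ and $Z_{c^k2}(w)$, which meet in $Z_k(w)$. Both have even cohomology by Lemma~\ref{lem:even}. So (1) follows from (\ref{eq:coker}) and the Mayer--Vietoris sequence. The same argument applies to $k=0$.

The long exact sequence of the open subset (\ref{eq:open}), together with (\ref{eq:coker}) and (1), gives
\[
E^j_k(w)\cong H^{j+1}_c(\C\times Z_k(w'))\cong H^{j-1}(Z_k(w'))\cong E^{j-2}_{k-1}(w').
\]
A surjection between isomorphic finitely generated abelian groups is bijective. So it remains to show that $\theta$ induces a surjection.

Choose $\tau\in H^2(\Fl)$ of degree $1$ on $D_s(wF_0)$ and degree $0$ on $D_t(wF_0)$. If $\gamma$ is the restriction of $\xi\in H^*(P_{k-1})$, then $\theta(\gamma)$ is the product of the pullback of $\xi$ with the pullback of $\tau$ along $F_{k-1}$. Both factors are defined on $P_k$. Hence $\theta$ descends to the cokernels.

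Finally, $H^j(P_k)$ surjects onto $H^j(Z_{c^{k-1}t}(w))$, by Lemma~\ref{lem:even} and because $P_{c^{k-1}t}$ is a retract of $P_k$. Thus every class in $H^j(Z_k(w))$ can be changed by a class from $P_k$ so that it vanishes on $Z_{c^{k-1}t}(w)$. It then lies in the image of $\theta$.
\end{proof}

\begin{cor}\label{cor:eight}
We have $H^9(Z_8(e);\Q)\neq0$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:shift}, $H^9(Z_8(e))\cong E^8_7(e)\cong E^2_4(w_0)$. Exactly eight words $\ba$ of length $4$ in the letters $1,2$ contain $121$ or $212$ as a subword, namely
\[
1121,\quad 1221,\quad 1211,\quad 1212,\quad 2212,\quad 2112,\quad 2122,\quad 2121.
\]
For each of them $Z_\ba(w_0)$ is a curve, being a general fiber of the surjection $P_\ba\to\Fl$ from a fourfold. The union of these curves is $Z_4(w_0)$. Two of them meet only in chains with a repeated flag, and there are finitely many such chains. So $H^2(Z_4(w_0))$ has rank at least $8$.

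On the other hand, $P_4$ is a fourfold iterated bundle with fiber $\PP^1\vee\PP^1$, so $H^2(P_4)$ has rank $8$. The endpoint map $P_4\to\Fl$ is surjective. Hence it embeds $H^2(\Fl)=\Z^2$ into $H^2(P_4)$, and these classes restrict to zero on $Z_4(w_0)$. Thus $E^2_4(w_0)$ has rank at least $2$.
\end{proof}

We now turn to chains of length $6$. For $s\in\{1,2\}$ put
\[
X_s=\{F_\bullet\in P_6\mid F_6\in D_s(F_0)\}=Z_{c^6s}(e),\qquad A=Z_6(e)\subset X_s .
\]
Let $X_s^\circ\subset X_s$ be the open set of chains whose six steps are nontrivial and of types $s,t,s,t,s,t$. Such a chain is determined by two flags: a flag $F_3$ opposite to $F_0$, and a flag $F_6\in D_s(F_0)$ opposite to $F_3$. The upper unitriangular group acts simply transitively on the choices of $F_3$. Putting $A_s^\circ=A\cap X_s^\circ$, we obtain a $T$-equivariant isomorphism
\begin{equation}\label{eq:chart}
(X_s^\circ,A_s^\circ)\cong(\C^3\times\C,\ \C^3\times\{0\}).
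\end{equation}
Here $T$ acts linearly, and its character $\chi_s$ on the last factor is the $s$-th simple root up to sign. In particular, $\chi_1$ and $\chi_2$ form a basis of the character lattice of $T$.

\begin{cor}\label{cor:six}
There is a class $\alpha_s\in H_6(A)$ which maps to zero in $H_6(X_s)$ and restricts to a generator of $H_6^\BM(A_s^\circ)$.
\end{cor}
\begin{proof}
The variety $Z_3(w_0)$ consists of two points, the chains of types $sts$ and $tst$. Since $P_3$ is connected, $E^0_3(w_0)\cong\Z$ is generated by the indicator function of the first point. Apply Proposition~\ref{prop:shift}(2) three times, appending steps of types $t,s,t$. This shows that $E^6_6(e)\cong\Z$ is generated by the extension by zero $\beta$ of a generator of $H^6_c(A_s^\circ)$.

By the universal coefficient theorem, the projection $H^6(A)\to E^6_6(e)\cong\Z$ is evaluation on some class $\alpha_s\in H_6(A)$. Then $\langle\beta,\alpha_s\rangle=\pm1$. By (\ref{eq:coker}), the image of $\alpha_s$ in $H_6(X_s)$ pairs to zero with all of $H^6(X_s)$. This image vanishes, because $H_*(X_s)$ is free by Lemma~\ref{lem:even}.
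\end{proof}

\section{Configurations of points and lines}\label{sec:incidence}

\subsection{Independence complexes}

The {\it independence complex} $\Ind(H)$ of a graph $H$ has as its faces the sets of pairwise nonadjacent vertices. The next lemma combines results of Csorba \cite{Cso09} and Skwarski. We recall the proof, which follows Barmak \cite{Bar13}.

\begin{lem}\label{lem:planar}
For every finite simplicial complex $K$ there is a planar bipartite graph $H$ such that $\Ind(H)$ is homotopy equivalent to an iterated suspension of $K$.
\end{lem}
\begin{proof}
The barycentric subdivision of $K$ is the independence complex of a graph $H$. Let $\mu$ be a set of one or two disjoint edges of $H$. Delete these edges and add a vertex $v$. For each choice $M$ of one endpoint of every edge in $\mu$, add a vertex $v_M$ adjacent to $v$ and to the elements of $M$.

The new independence complex is the union of the star of $v$ and the stars of the $v_M$. The union of the stars of the $v_M$ is contractible, since all their intersections are cones. It meets the star of $v$ in $\Ind(H)$. Hence the operation suspends $\Ind(H)$ up to homotopy.

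For one edge the operation replaces the edge by a path of length four. Draw $H$ generically in the plane, and subdivide in this way until every edge has at most one crossing and crossing edges are disjoint. Applying the operation to two crossing edges removes their crossing. Finally, subdividing every edge once more makes the graph bipartite.
\end{proof}

Let $G$ be a bipartite graph whose two classes of vertices are called points and lines, with a chosen base edge $p_0\ell_0$. Let $J(G)$ be the projective variety of all assignments of points and lines of $\PP^2$ to the vertices such that adjacent vertices are incident and the base edge carries $F_0$. The torus $T$ acts on $J(G)$.

\begin{defi}
Let $H$ be a bipartite graph of points and lines. The graph $G_H$ has the vertices of $H$, two vertices $p_0,\ell_0$, and ten more vertices $p^v_1,\ldots,p^v_5,\ell^v_1,\ldots,\ell^v_5$ for every vertex $v$ of $H$. Put $(p^v_0,\ell^v_0)=(p_0,\ell_0)$. Put $(p^v_6,\ell^v_6)=(v,\ell_0)$ if $v$ is a point, and $(p^v_6,\ell^v_6)=(p_0,v)$ if $v$ is a line. The edges of $G_H$ are the edges of $H$ and the pairs $p^v_i\ell^v_j$ with $|i-j|\leq1$. We write $J_H=J(G_H)$.
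\end{defi}

Let $s(v)=1$ for points and $s(v)=2$ for lines. By (\ref{eq:or}), the ladder attached to $v$ describes an element of $X_{s(v)}$. This element lies in $A$ if and only if $v$ carries $p_0$, respectively $\ell_0$. Again by (\ref{eq:or}), a point $x\in\ell_0$ lies on a line $y\ni p_0$ if and only if $x=p_0$ or $y=\ell_0$. Therefore
\begin{equation}\label{eq:poly}
J_H=\bigcup_{\sigma\in\Ind(H)}\ \prod_{v\in\sigma}X_{s(v)}\times\prod_{v\notin\sigma}A .
\end{equation}
This is a polyhedral product in the sense of \cite{BBCG10}, and the next lemma is an instance of their computations. Note that $J_{H\sqcup H'}=J_H\times J_{H'}$.

Let $h\in J_H$ be the $T$-fixed point whose components are the origins of the charts (\ref{eq:chart}). We write $H_*(J_H\,|\,h)=H_*(J_H,J_H\setminus\{h\})$ for the local homology, and $\bar x$ for the image of $x\in H_*(J_H)$ in it. The product of the charts meets $J_H$ in a cone with vertex $h$, so the local homology is the Borel--Moore homology of this cone.

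\begin{lem}\label{lem:poly}
Let $H$ have $m$ vertices. There are homomorphisms
\[
a\colon\widetilde H_i(\Ind(H))\to H_{i+6m+1}(J_H),\qquad b\colon H_{i+6m+1}(J_H\,|\,h)\to\widetilde H_i(\Ind(H))
\]
such that $b(\overline{a(x)})=x$ for all $x$.
\end{lem}
\begin{proof}
Given pairs of based chain complexes $(D_v,C_v)$, consider the sum over $\sigma\in\Ind(H)$ of the subcomplexes $\bigotimes_{v\in\sigma}D_v\otimes\bigotimes_{v\notin\sigma}C_v$ of $\bigotimes_vD_v$. This construction is functorial for chain maps of pairs. Applied to the cellular chains of the pairs $(X_{s(v)},A)$, it gives the cellular chains of $J_H$.

Let $\mathbb S$ be the group $\Z$ in degree $6$, and let $\mathbb D\supset\mathbb S$ have one more generator, in degree $7$, which bounds the first. Applied to $(\mathbb D,\mathbb S)$, the construction gives the augmented chain complex of $\Ind(H)$, shifted by $6m+1$.

A cycle representing $\alpha_s$ and a chain in $X_s$ bounding it define a map from $(\mathbb D,\mathbb S)$ to the chains of $(X_s,A)$. This yields $a$.

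The one-point compactification of the pair (\ref{eq:chart}) has, besides the base point, the cells $\C^3\times\{0\}$, $\C^3\times\mathbb R_{>0}$ and one cell of dimension $8$ with zero boundary. So its reduced chains project onto $(\mathbb D,\mathbb S)$. This yields $b$.

Replace the collapse map from $(X_s,A)$ to this compactification by a homotopic cellular map of pairs. By Corollary~\ref{cor:six} we may choose the sign of $\alpha_s$ so that the composite $(\mathbb D,\mathbb S)\to(\mathbb D,\mathbb S)$ is the identity on $\mathbb S$. It is then also the identity on $\mathbb D$.
\end{proof}

For a $T$-space, the action map makes homology a module over the Pontryagin ring $H_*(T)$. The same holds for local homology at a fixed point. Let $[T]\in H_2(T)$ be the fundamental class. The following lemma will allow us to pass from $W(\Delta)$ to the total space in (\ref{eq:induced}).

\begin{lem}\label{lem:sweep}
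Let $H_0$ consist of two disjoint edges. There are classes $\eta\in H_{26}(J_{H_0})$ and $\nu\in H^{28}(J_{H_0}\,|\,h)$ with $\langle\nu,[T]\cdot\bar\eta\rangle=\pm1$.
\end{lem}
\begin{proof}
We have $J_{H_0}=Y\times Y$, where $Y$ is the variety of a single edge. Near $h$ the variety $Y$ is $\C^6\times\{u_1u_2=0\}$, and $T$ acts on the two axes by $\chi_1$ and $\chi_2$. Hence $H_{14}(Y\,|\,h)$ is freely generated by the two branches $[B_1]$ and $[B_2]$. The group $H_{13}(Y\,|\,h)\cong\Z$ is generated by the product of $\C^6$ with the union of the two positive real half-axes.

The independence complex of an edge is $S^0$. So Lemma~\ref{lem:poly} provides $y\in H_{13}(Y)$ such that $\bar y$ is a generator. Let $t_1,t_2\in H_1(T)$ be the basis dual to $\chi_1,\chi_2$. The circle $t_i$ rotates the $i$-th half-axis once and fixes the other, so $t_i\cdot\bar y=\pm[B_i]$. Since $[T]=\pm t_1t_2$, we get
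\[
[T]\cdot(\bar y\times\bar y)=\pm[B_1]\times[B_2]\pm[B_2]\times[B_1].
\]
Take $\eta=y\times y$, and let $\nu$ be the coefficient of $[B_1]\times[B_2]$.
\end{proof}

\subsection{Simulating crossings}

A {\it string representation} of a graph assigns to each vertex $v$ a finite tree $\gamma_v$ in the sphere, its string. The strings meet only in finitely many transverse double points away from their ends and branch points. Two strings meet if and only if the corresponding vertices are adjacent. Every planar graph has such a representation: take for $\gamma_v$ the half-edges at $v$, prolonged slightly so that opposite half-edges cross.

\begin{lem}\label{lem:strings}
If $H$ is planar, then $G_H$ has a string representation.
\end{lem}
\begin{proof}
Choose a string representation of $H$, and attach a small disc to one end of each $\gamma_v$. Consider the graph on the vertices $p^v_i,\ell^v_i$ with $0\leq i\leq6$. It is a ladder with six squares in which the two ends of one side are identified. So it is planar, and $p_0$, $\ell_0$ and $v$ lie on a common face. Represent it inside the disc so that only these three strings reach the boundary, and join the string of $v$ to $\gamma_v$.

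The discs and the strings of the points of $H$ have connected complement. Within this complement we join all the parts of $\gamma_{p_0}$ into one tree which crosses the string of every line of $H$. We proceed in the same way for $\ell_0$, with points and lines interchanged. All new crossings correspond to edges of $G_H$.
\end{proof}

The local picture at a crossing in the next proof is the square web, whose decorations were analyzed in \cite[\S2]{LZ14}.

\begin{prop}\label{prop:crossings}
Let $G$ be a connected bipartite graph with a base edge and a string representation. Let $J=J(G)$ and $h\in J$. Then there exist a colored triangulation $\Delta$, an integer $r$ and homomorphisms
\[
\iota\colon H_j(J)\to H_{j+2r}(W(\Delta)),\qquad \kappa\colon H_{j+2r}(W(\Delta))\to H_j(J\,|\,h)
\]
such that $\iota$ is $H_*(T)$-linear and $\kappa(\iota(x))=\pm\bar x$, with a sign independent of $x$.
\end{prop}
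\begin{proof}
{\it Step 1: The triangulation.} Give points type $1$ and lines type $2$. Add to $G$ a vertex $o$ of type $0$ adjacent to all others. Choose a string $\gamma_o$ which crosses all other strings and cuts off a small triangle at one crossing of $\gamma_{p_0}$ and $\gamma_{\ell_0}$.

Let $r$ be the total number of crossings. Cut all strings at the crossings and contract each resulting {\it piece} to a vertex, labelled by its string. Join the four pieces at each crossing by a $4$-cycle. Inside the cycle put a {\it center} of the remaining type, and join it to all four pieces. The result is a connected plane graph. The small triangle is one of its faces, and we take it as the base triangle.

We triangulate each remaining face with new labelled vertices. If a corner has type $0$, cut it off by a path between its two neighbors, labelled by a walk in $G$ of length at least two. Join the corner to the new vertices of this path. When no corner of type $0$ is left, put a vertex labelled $o$ into the face and join it to all corners. This defines $\Delta$. Adjacent labelled vertices have adjacent labels. We write $W=W(\Delta)$.\smallskip

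{\it Step 2: The map $\iota$.} Let $E\subseteq W$ be the closed set on which, at every crossing, opposite pieces carry equal lattices. On $E$ each string carries a single lattice. The string $\gamma_o$ carries $L_0$, so all other strings carry points and lines of $\PP^2$. We obtain a proper map $\epsilon\colon E\to J$.

Let $B\subseteq E$ be the closed set on which every labelled vertex carries the lattice of its label. For a given point of $J$ all conditions between labelled vertices are satisfied. Each center then ranges freely over the projective line of lattices which complete one edge to a triangle. So $B\to J$ is a $T$-equivariant bundle with fiber $(\PP^1)^r$. Define $\iota$ as the transfer $H_j(J)\to H_{j+2r}(B)$ followed by the inclusion into $W$. This map is $H_*(T)$-linear.\smallskip

{\it Step 3: A class supported on $E$.} Fix a crossing, and let $M$ be the lattice of its center. After multiplying by suitable powers of $z$, the lattices of the four pieces satisfy
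\[
M\subset P,P'\subset R,R'\subset z^{-1}M,
\]
with all steps of dimension one. Here $P$ is opposite to $P'$, and $R$ is opposite to $R'$. By (\ref{eq:or}) we have $P=P'$ or $R=R'$.

On the locus $R=R'$ the natural map $P/M\to R/P'$ is a section of a line bundle $\mathcal N_1$, and it vanishes exactly where $P=P'$. On the locus $P=P'$ the natural map $R/P\to z^{-1}M/R'$ is a section of a line bundle $\mathcal N_2$, and it vanishes exactly where $R=R'$. On the intersection of the two loci we have
\[
\mathcal N_1\otimes\mathcal N_2^{-1}\cong(R/P)^{\otimes3}\otimes\det(z^{-1}M/M)^{-1}.
\]
The bundle $z^{-1}M/M$ is topologically trivial by Lemma~\ref{lem:unitary}. The bundle $R/P$ is trivial if the pair $(P,R)$ stays in a small open neighborhood of its value at $h$.

Let $U\subseteq W$ be the open set where this last condition holds at all crossings. Then $U\cap E=\epsilon^{-1}(V)$ for an open neighborhood $V$ of $h$. Over $U$ we can glue $\mathcal N_1$ and $\mathcal N_2$ to a topological line bundle. It has a section which vanishes exactly where $P=P'$ and $R=R'$. On the projective line $zR\subset M\subset P$ of choices for the center, this bundle has degree $-1$. On the lines belonging to other centers it is trivial. The product of the localized Euler classes over all crossings is therefore a class
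\[
\tau\in H^{2r}(U,U\setminus E)
\]
whose integral over each fiber of $B\to J$ above $V$ is $(-1)^r$.\smallskip

{\it Step 4: The map $\kappa$.} Define $\kappa$ as the composite
\[
H_{j+2r}(W)\longrightarrow H^\BM_{j+2r}(U)\xrightarrow{\ \cap\tau\ }H^\BM_j(\epsilon^{-1}(V))\xrightarrow{\ \epsilon_*\ }H_j^\BM(V)\longrightarrow H_j(J\,|\,h).
\]
The projection formula for the bundle $B\to J$ gives $\kappa(\iota(x))=(-1)^r\bar x$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The positive statements are Proposition~\ref{prop:low}. Let $N\geq3$. In this proof cohomology has rational coefficients. Assume that $H^*(\M_N(\Gamma_8))$ is even. By Proposition~\ref{prop:homeo}, the same holds for $Q=Q_N(\Gamma_8)$.

Let $S=U(1)\times U(1)$ act on $Q$. The first factor acts by the loop rotation $z\mapsto tz$, and the second scales $e_4,\ldots,e_N$. The equivariant cohomology $H^*_S(Q)$ is even. By the localization theorem (see \cite{AP93}), the fixed locus $Q^S$ has even cohomology as well.

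Let $I\subseteq Q$ be the set on which all vertices of type $0$ carry $L_0$ and all other lattices are contained in $L_0\oplus z^{-1}\C^3$. This set is fixed pointwise by $S$. A fixed lattice is the direct sum of its intersections with the weight spaces $z^j\C^3$ and $z^j\langle e_4,\ldots,e_N\rangle$. The dimensions of these intersections are locally constant on $Q^S$, and they decide membership in $I$. So $I$ is open and closed in $Q^S$, and $H^*(I)$ is even.

By Example~\ref{ex:prism} and (\ref{eq:or}), $I$ is the variety of cyclic chains of eight flags in $\PP^2$ in which consecutive flags share their point or their line. Thus
\[
I\cong PU(3)\times_TZ_8(e),\qquad H^*_T(Z_8(e))\cong H^*_{PU(3)}(I).
\]
Since $H^*(I)$ is even, this module is even, and it is finitely generated and free over $H^*(BPU(3))$. The polynomial ring $H^*(BT)$ is finite over $H^*(BPU(3))$. Hence the module is maximal Cohen--Macaulay over $H^*(BT)$, and therefore free. The Eilenberg--Moore spectral sequence now shows that
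\[
H^*(Z_8(e))\cong H^*_T(Z_8(e))\otimes_{H^*(BT)}\Q
\]
is even. This contradicts Corollary~\ref{cor:eight}.
\end{proof}

\subsection{Universality}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $H$ as in Lemma~\ref{lem:planar}, and let $H_0$, $\eta$ and $\nu$ be as in Lemma~\ref{lem:sweep}. By Lemma~\ref{lem:strings} we can apply Proposition~\ref{prop:crossings} to
\[
J=J_{H\sqcup H_0}=J_H\times J_{H_0}
\]
and its fixed point $h$. Write $W=W(\Delta)$ and $\M=\M_3(\Gamma_\Delta)$.

By (\ref{eq:induced}), the space $\M$ is the base of the principal $T$-bundle $PU(3)\times W\to\M$. The transfer of this bundle, followed by the projection onto $W$, gives a map $\rho\colon H_j(\M)\to H_{j+2}(W)$. Let $i\colon W\to\M$ be the inclusion of the fiber. Its preimage in $PU(3)\times W$ is $T\times W$, and hence $\rho(i_*y)=\pm[T]\cdot y$.

With the maps $a$ and $b$ of Lemma~\ref{lem:poly} for $H$, we define homogeneous maps
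\begin{align*}
\Phi\colon\widetilde H_*(\Ind(H))&\to H_*(\M), & \Phi(x)&=i_*\,\iota\bigl(a(x)\times\eta\bigr),\\
\Psi\colon H_*(\M)&\to\widetilde H_*(\Ind(H)), & \Psi(y)&=b\bigl(\kappa(\rho(y))/\nu\bigr),
\end{align*}
where $/\nu$ is the slant product with $\nu$. By Proposition~\ref{prop:crossings},
\[
\kappa\bigl(\rho(\Phi(x))\bigr)=\pm[T]\cdot\bigl(\overline{a(x)}\times\bar\eta\bigr).
\]
Expand the right hand side using the coproduct of $[T]$. The class $\nu$ has degree $28$ and $\eta$ has degree $26$. So only the term $\overline{a(x)}\times([T]\cdot\bar\eta)$ survives the slant product. Lemmas~\ref{lem:poly} and~\ref{lem:sweep} give $\Psi(\Phi(x))=\pm x$, with a sign depending only on the degree of $x$.

Thus $\Phi$ is split injective. Its source is a shift of $\widetilde H_*(K)$, which proves the first assertion. For the second, choose $K$ with the given group as its homology in two consecutive degrees.
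\end{proof}

\begin{rem}
We do not know the smallest odd degree in which homology can occur. By Proposition~\ref{prop:low} it is at least $5$. Theorem~\ref{thm:B} is proved for $N=3$ only. For larger $N$ our results give odd rational homology, but make no statement about torsion.
\end{rem}

\begin{thebibliography}{BBCG10}

\bibitem[AP93]{AP93}
C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge University Press, 1993.

\bibitem[Bar13]{Bar13}
J.~A. Barmak, \emph{Star clusters in independence complexes of graphs}, Adv. Math. \textbf{241} (2013), 33--57.

\bibitem[BB73]{BB73}
A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem[BBCG10]{BBCG10}
A.~Bahri, M.~Bendersky, F.~R. Cohen and S.~Gitler, \emph{The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces}, Adv. Math. \textbf{225} (2010), 1634--1668.

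\bibitem[CK08]{CK08}
S.~Cautis and J.~Kamnitzer, \emph{Knot homology via derived categories of coherent sheaves. I. The $\mathfrak{sl}(2)$-case}, Duke Math. J. \textbf{142} (2008), 511--588.

\bibitem[Cso09]{Cso09}
P.~Csorba, \emph{Subdivision yields Alexander duality on independence complexes}, Electron. J. Combin. \textbf{16} (2009), no.~2, R11.

\bibitem[FKK13]{FKK13}
B.~Fontaine, J.~Kamnitzer and G.~Kuperberg, \emph{Buildings, spiders, and geometric Satake}, Compos. Math. \textbf{149} (2013), 1871--1912.

\bibitem[Gra13]{Gra13}
J.~Grant, \emph{The moduli problem of Lobb and Zentner and the coloured $\mathfrak{sl}(N)$ graph invariant}, arXiv:1212.4511.

\bibitem[Kho04]{Kho04}
M.~Khovanov, \emph{sl(3) link homology}, Algebr. Geom. Topol. \textbf{4} (2004), 1045--1081.

\bibitem[LZ14]{LZ14}
A.~Lobb and R.~Zentner, \emph{The quantum sl(N) graph invariant and a moduli space}, arXiv:1204.5372.

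\bibitem[MOY98]{MOY98}
H.~Murakami, T.~Ohtsuki and S.~Yamada, \emph{Homfly polynomial via an invariant of colored plane graphs}, Enseign. Math. \textbf{44} (1998), 325--360.

\bibitem[PS86]{PS86}
A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem[Rus11]{Rus11}
H.~M. Russell, \emph{A topological construction for all two-row Springer varieties}, Pacific J. Math. \textbf{253} (2011), 221--255.

\bibitem[Wan23]{Wan23}
J.~Wang, \emph{The Gysin sequence and the sl(N) homology of T(2,m)}, arXiv:2212.14499.

\bibitem[Weh09]{Weh09}
S.~Wehrli, \emph{A remark on the topology of (n,n) Springer varieties}, arXiv:0908.2185.

\bibitem[Wil18]{Wil18}
A.~Wilbert, \emph{Topology of two-row Springer fibers for the even orthogonal and symplectic group}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2707--2737.

\end{thebibliography}

\end{document}
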